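\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\subjclass[2020]{54A25, 54D20, 54D30}
\keywords{$\Delta$-space, countably compact space, compact space, maximal centered family}

\title{A short proof that countably compact $\Delta$-spaces are compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is called a $\Delta$-space if each decreasing sequence of its subsets with empty
intersection can be enlarged, term by term, to a sequence of open sets whose intersection
is still empty. Juh\'asz, van Mill, Soukup and Szentmikl\'ossy showed that countably compact
$T_3$ $\Delta$-spaces are compact. We give a short, self-contained proof of their theorem,
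which also shows the following.
\begin{itemize}
\item No separation axiom is needed.
\item It is enough to assume that the countably compact space is a countable union of
$\Delta$-subspaces.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

We say that $X$ is a \emph{$\Delta$-space}, and write $X \in \Delta$, if whenever
$A_0 \supset A_1 \supset \cdots$ are subsets of $X$ with $\bigcap_{n<\omega} A_n = \emptyset$,
there are open sets $U_n \supset A_n$ with $\bigcap_{n<\omega} U_n = \emptyset$.
Much of the current work on these spaces goes back to K\k{a}kol and Leiderman \cite{KL0},
who identified the Tychonoff $\Delta$-spaces as those for which $C_p(X)$ is distinguished.

Juh\'asz, van Mill, Soukup and Szentmikl\'ossy proved in \cite[Theorem 2.3]{JMSS} that
countable compactness implies compactness for $T_3$ $\Delta$-spaces.
The purpose of this note is to derive their theorem directly from the definitions,
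for arbitrary topological spaces.

Accordingly, ``compact'' and ``countably compact'' refer to the covering properties alone.
A family of sets is \emph{centered} if any finitely many of its members have a common point,
and $\mf c = 2^\omega$. We use two elementary facts. First, subspaces of $\Delta$-spaces are
$\Delta$-spaces: intersect the sets $U_n$ with the subspace. Second, countable compactness,
which says that each centered family $\{F_n : n<\omega\}$ of closed sets has a common point,
is equivalent to every sequence having a cluster point. (In one direction, take the closures
of the tails of the sequence. In the other, take a sequence whose $n$th term lies in
$F_0 \cap \dots \cap F_n$.)

\section{Countably compact $\Delta$-spaces}

Before \cite{JMSS}, the theorem was known under the Proper Forcing Axiom, see \cite{KL}.
The proof in \cite{JMSS}, the only earlier ZFC proof that we know, runs as follows.
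A counterexample is scattered, by a theorem on resolvability, and one of least scattered
height is locally compact. The countable tightness of compact $\Delta$-spaces then gives a
separable counterexample, which has size at most $\mf c$ by a cardinal inequality for
scattered spaces. Two cases remain. The first is settled by the non-measurability of $\mf c$,
and the second by a Cantor tree of closed sets and Kuratowski's disjoint refinement lemma.

We keep the idea of their first case and of their Lemma 2.2, which is to apply the
$\Delta$-property to a decreasing sequence of sets that meet all members of a filter of
closed sets. Our point is that this idea works for any \emph{maximal} such filter with empty
intersection, so neither local compactness nor a second case is needed. All we then have to
arrange is the bound $\mf c$ on the size, and that has nothing to do with the $\Delta$-property.

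The tools are classical. Maximal filters of closed sets are used in this way in the theory of
$a$-realcompact spaces of Dykes \cite{D}. Our choice of the sets $A_n$ is a form of the usual
proof of Ulam's theorem \cite{U} that $\mf c$ is not measurable. The following lemma is a
standard closing-off argument, of the kind used by Nov\'ak \cite{N} to build small countably
compact spaces.

\begin{lemma}\label{lm:small}
If $X$ is countably compact and not compact, then so is some subspace $Y \subset X$ with
$|Y| \le \mf c$.
\end{lemma}

\begin{proof}
Take an open cover of $X$ with no finite subcover, and for each $x \in X$ fix a member $V_x$
of it that contains $x$. For each finite $a \subset X$ choose a point
$p(a) \in X \setminus \bigcup_{x \in a} V_x$, and for each sequence $s \in X^\omega$ choose a
cluster point $q(s)$ of $s$. Put $Y_0 = \emptyset$ and
$$Y_{\alpha+1} = Y_\alpha \cup \{p(a) : a \in [Y_\alpha]^{<\omega}\}
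\cup \{q(s) : s \in (Y_\alpha)^\omega\},$$
take unions at limit stages, and let $Y = Y_{\omega_1}$. Then $|Y| \le \mf c$, because
$\omega_1 \le \mf c = \mf c^\omega$.

Each countable subset of $Y$ lies in some $Y_\alpha$ with $\alpha < \omega_1$, so $Y$ is closed
under $p$ and $q$. Closure under $q$ makes $Y$ countably compact. Closure under $p$ shows that
its open cover $\{V_x \cap Y : x \in Y\}$ has no finite subcover.
\end{proof}

This is all the preparation that the theorem requires.

\begin{theorem}\label{tm:main}
If $X \in \Delta$ is countably compact, then $X$ is compact.
\end{theorem}

\begin{proof}
Suppose that $X$ is a counterexample. By Lemma \ref{lm:small} we may assume that
$|X| \le \mf c$ and so, renaming the points, that $X \subset [0,1]$ as a set. The topology
of $X$ need not be related to the Euclidean one, and the words ``open'' and ``closed'' will
always refer to $X$.

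Since $X$ is not compact, it has a centered family of closed sets with empty intersection.
By Zorn's lemma, extend this to a maximal centered family $\mc F$ of closed sets. Then
$\bigcap \mc F = \emptyset$. By maximality, $\mc F$ is closed under finite intersections, and
\begin{equation}\label{eq:max}
\text{each closed set not in $\mc F$ is disjoint from a member of $\mc F$.}
\end{equation}

As $[0,1]$ is compact, some $t \in [0,1]$ lies in the Euclidean closure of every member
of $\mc F$. The sets
$$A_n = \{x \in X : 0 < |x - t| < 2^{-n}\}$$
decrease and have empty intersection. Moreover, every $A_n$ meets every $F \in \mc F$.
Indeed, pick $G \in \mc F$ with $t \notin G$. Then $F \cap G \in \mc F$ has a point at distance
less than $2^{-n}$ from $t$, and this point is in $A_n$.

Since $X \in \Delta$, there are open sets $U_n \supset A_n$ with
$\bigcap_{n<\omega} U_n = \emptyset$. The closed set $X \setminus U_n$ misses $A_n$, so it is
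not in $\mc F$. By \eqref{eq:max} there is $F_n \in \mc F$ with $F_n \subset U_n$. Thus
$\{F_n : n < \omega\}$ is a centered family of closed sets with empty intersection, contrary to
the countable compactness of $X$.
\end{proof}

The countable tightness of compact Hausdorff $\Delta$-spaces is due to Leiderman and
Szeptycki \cite{LS}, see also \cite{KL}. It is an ingredient of the proof in \cite{JMSS},
where it is then extended to countably compact $T_3$ $\Delta$-spaces. As we have not used it,
we can recover it from Theorem \ref{tm:main} by a familiar argument.

\begin{corollary}
Countably compact Hausdorff $\Delta$-spaces are countably tight.
\end{corollary}

\begin{proof}
Given a subset $A$ of such a space, let $B$ be the union of the closures of the countable
subsets of $A$. Any sequence in $B$ lies in one of these closures, and so has a cluster point
in $B$. By Theorem \ref{tm:main} the $\Delta$-space $B$ is compact, hence closed. Therefore
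$B = \overline{A}$.
\end{proof}

\section{Countable unions of $\Delta$-spaces}

There is a compact scattered space of finite height that is not a $\Delta$-space \cite{LS}.
So even a compact space that is a finite union of discrete subspaces may fail to be in $\Delta$.
Nevertheless, the proof above applies to countable unions with little change.

\begin{theorem}
If $X = \bigcup_{k<\omega} X_k$ is countably compact and $X_k \in \Delta$ for all $k < \omega$,
then $X$ is compact.
\end{theorem}

\begin{proof}
Suppose not. Being a countable union of $\Delta$-spaces is hereditary, so by
Lemma \ref{lm:small} we may again assume that $X \subset [0,1]$ as a set. Take $\mc F$ as in
the proof of Theorem \ref{tm:main}. By countable compactness, the intersection of countably
many members of $\mc F$ meets each member of $\mc F$, so it belongs to $\mc F$
by \eqref{eq:max}. It follows that some $X_k$ meets every member of $\mc F$, for otherwise
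countably many members would have empty intersection.

Choose $t \in [0,1]$ in the Euclidean closure of $F \cap X_k$ for all $F \in \mc F$, and put
$$A_n = \{x \in X_k : 0 < |x - t| < 2^{-n}\}.$$
As before, every $A_n$ meets every member of $\mc F$. Since $X_k \in \Delta$, there are sets
$U_n \supset A_n$, open in $X$, with $X_k \cap \bigcap_{n<\omega} U_n = \emptyset$. We have
$X \setminus U_n \notin \mc F$, so \eqref{eq:max} gives $F_n \in \mc F$ with $F_n \subset U_n$.
Then $\bigcap_{n<\omega} F_n$ is a member of $\mc F$ that misses $X_k$, a contradiction.
\end{proof}

\end{document}
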